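# Incommensuration and correlation lengths of the one-dimensional SU(N) symmetric spin-orbital model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature spin correlations of the SU(N) exchange chain are calculated by combining the Bethe Ansatz with conformal perturbation theory. The thermal shift of the oscillation wave vector comes from an operator of dimension three, whose coupling is found to be $\int_0^1 dx/\sqrt{1-x^N}$. Closed forms follow for this shift and for the phase of the oscillations. The correlation lengths are obtained with two orders of logarithmic corrections, including their exact temperature scale. For the SU(4) spin-orbital chain the leading results are a wave vector $\pi/2+3.3385\,(T/J)^2$ and a phase $-2.008\,T/J$.

---

A Mott insulator with one particle per site and $N$ equivalent internal states ("colors") is governed by the exchange of neighboring particles. The case $N=4$ describes electrons with a twofold orbital degeneracy and no Hund's coupling, and other values of $N$ can be realized with alkaline-earth atoms [1]. On a chain the Hamiltonian is

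$$H=J\sum_j P_{j,j+1},\tag{1}$$

where $P$ permutes two sites. We set $J=1$ and study $w(r)=\langle S_0S_r\rangle$. Here $S$ is a traceless diagonal generator with $\mathrm{tr}\,S^2=1$, such as the spin component $S^z$ for $N=4$.

Sutherland solved this model and found $N-1$ gapless branches of velocity $v=2\pi/N$ [2]. Affleck identified its low-energy limit as the level-one SU(N) Wess-Zumino-Witten (WZW) theory [3]. Besides the conserved currents, the spin contains fields at the wave vectors $2\pi p$, where $p=a/N$ and $a=1,\dots,N-1$. Their dimensions are $\Delta_a=a(N-a)/N$.

At finite temperature the slowest-decaying term near each of these wave vectors contributes as follows:

$$w(r)\simeq b_0e^{-r/\xi_0}+\sum_{1\le a\le N/2}b_a\,e^{-r/\xi_a}\cos[(2\pi p+\phi_a)r+\delta_a].\tag{2}$$

Frischmuth, Mila and Troyer [4] fitted the first two terms to quantum Monte Carlo data for $N=4$. They found $\xi_1^{-1}=(2.99\pm0.03)T$ and $\xi_0^{-1}=(3.90\pm0.09)T$. They also discovered the incommensuration, $\phi_1\propto T^{2.11\pm0.15}$, and gave a qualitative argument for the exponent 2.

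Later work supplied the leading logarithmic corrections to the levels, with an undetermined scale $T_0$ [5,6]. Sirker computed the correlation lengths and the wave vector with the transfer-matrix renormalization group, and fitted $T_0$ [7]. The free energy is available from nonlinear integral equations [8], and the structure factor from simulations [9]. To our knowledge $\phi_a$, $\delta_a$ and $T_0$ have not been calculated analytically for any $N>2$.

In this Letter we calculate them for all $N$. Define

$$\gamma_N=\frac{4^{1/N}\Gamma(1+\frac1N)^2}{\Gamma(1+\frac2N)}=\int_0^1\!\frac{dx}{\sqrt{1-x^N}},\qquad \epsilon_a=\frac{N-2a}{\pi}\,\gamma_N,\qquad \lambda_a=N-(N+1)\Delta_a .\tag{3}$$

Let $g(T)$ be the small solution of

$$\frac1g+\ln g=N\ln\frac{T_0}{T},\qquad T_0=\frac{2\pi e^{\gamma_E}}{N\,\Gamma(1/N)}\Big(\frac{2}{eN}\Big)^{1/N},\tag{4}$$

with $\gamma_E$ Euler's constant. Our results for $T\to0$ are

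$$\xi_a^{-1}=NT\Big[\Delta_a-\lambda_ag+\tfrac{N+1}{2}\Delta_ag^2+O(g^3)\Big],\qquad \xi_0^{-1}=NT\Big[1+\tfrac N2g^2+O(g^3)\Big],\tag{5}$$

$$\phi_a=\tfrac13\,\epsilon_a\Delta_aN^2T^2\Big[1-\frac{3\lambda_a}{2\Delta_a}\,g+O(g^2)\Big],\tag{6}$$

$$\delta_a=N\Delta_aT\,\big[\cot\pi p-2\epsilon_a+O(g)\big].\tag{7}$$

We also obtain the crossover to the ground state. Put $\kappa=\pi T/v$ and $y=\kappa r$. For $r\gg1$, and up to logarithmic corrections, mode $a$ is proportional to $(\kappa/\sinh y)^{2\Delta_a}\cos(2\pi pr+\Phi_a)$, with

$$\Phi_a=2\Delta_a\kappa\Big[(\cot\pi p-2\epsilon_a)\coth y+\epsilon_a\,y\Big(\frac23+\frac1{\sinh^2y}\Big)\Big].\tag{8}$$

The derivation takes Sutherland's equations and the WZW description as given. It is a systematic expansion in the usual sense of field theory, without rigorous bounds on the remainders, and it does not determine the amplitudes $b_a$. Fixing the couplings of irrelevant operators by the Bethe Ansatz follows Lukyanov's treatment of the XXZ chain [10] and its extension to cubic operators in a magnetic field [11]. A similar matching gives the mass of the chiral Gross-Neveu model [12].

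We first need the effective Hamiltonian. Let $j_\alpha/2\pi$ and $\bar j_\alpha/2\pi$ be the right- and left-moving color densities, with $\sum_\alpha j_\alpha=\sum_\alpha\bar j_\alpha=0$. They are the diagonal parts of the currents $J^A$ and $\bar J^A$, and we use orthonormal generators. Translation invariance allows only operators built from these currents. Up to total derivatives, the reflection-even SU(N) singlets of dimension at most three give the energy density

$$\mathcal H=\frac v{4\pi}\sum_\alpha(j_\alpha^2+\bar j_\alpha^2)-\frac{vg}{2\pi}J\!\cdot\!\bar J+\frac{\gamma}{6\pi}(W+\bar W)+\gamma'(D\!\cdot\!\bar J+J\!\cdot\!\bar D).\tag{9}$$

Here $W=\sum_\alpha j_\alpha^3$ is the cubic Casimir current. The adjoint field $D^A\propto d^{ABC}J^BJ^C$ has as diagonal part the traceless part of $j_\alpha^2$.

The two cubic couplings behave differently under the marginal flow, in which $g\simeq1/(N\ln\ell)$ at length $\ell$. Since $W$ is a singlet, $\bar\partial W\propto g\,(J_0^AW)\bar J^A$ vanishes at first order. Thus $W$ has no anomalous dimension through order $g^2$, and $\gamma$ is constant up to $O(g^2)$. The operator $D\cdot\bar J$ has $J_0\cdot\bar J_0=-2N$ and therefore the anomalous dimension $2Ng$. Hence $\gamma'$ decays like $g^2$, apart from a regulator-dependent part of order $g\gamma$.

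We determine $\gamma$ from the ground state at color densities $n_\alpha=1/N+m\omega_\alpha$, for small $m>0$. The weight $\omega$ has $a$ components $1-p$ followed by $N-a$ components $-p$. It satisfies

$$\omega_\alpha^2=(1-2p)\omega_\alpha+p(1-p),\qquad \sum\omega_\alpha^2=\Delta_a,\qquad\sum\omega_\alpha^3=(1-2p)\Delta_a.\tag{10}$$

Let $\theta$ be the usual rapidity multiplied by $2\pi/N$, and $k$ its Fourier conjugate. Sutherland's equations for the root and hole densities of the seas $c=1,\dots,N-1$ are

$$\hat\rho^h_c+e^{-\pi|k|/N}\big[2\cosh(\pi k/N)\,\hat\rho_c-\hat\rho_{c-1}-\hat\rho_{c+1}\big]=\delta_{c1}e^{-\pi|k|/N},\tag{11}$$

with $\rho_0=\rho_N=0$. Sea $c$ contains $n_c-n_{c+1}$ holes per site, so only sea $a$ has holes. They occupy a region $|\theta|>B$. Inverting the tridiagonal matrix in Eq. (11) gives, for their density $\rho$ and the energy $e$ per site,

$$\int_{|\theta'|>B}\!R(\theta-\theta')\rho(\theta')\,d\theta'=\sigma(\theta),\qquad m=\int\!\rho,\qquad e-e_0=2\pi v\!\int\!\sigma\rho,\tag{12}$$

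$$\hat R(k)=e^{\pi|k|/N}\frac{\sinh\pi pk\,\sinh\pi(1-p)k}{\sinh(\pi k/N)\,\sinh\pi k},\qquad \sigma(\theta)=\frac1\pi\sum_{s\ge1}\sin(\pi ps)\,e^{-s|\theta|}.\tag{13}$$

The kernel factorizes as $1/\hat R(k)=F(ik)F(-ik)$, where

$$F(s)=\Delta_a^{-1/2}\,\frac{\Gamma(1+ps)\,\Gamma(1+(1-p)s)}{\Gamma(1+s/N)\,\Gamma(1+s)}\;s^{s/N}e^{c_0s}\tag{14}$$

and $c_0$ is chosen so that $F(\infty)=1$. By the Wiener-Hopf method, a source $e^{-s(\theta-B)}$ on the half line $\theta>B$ produces a density with Laplace transform $F(t)F(s)/(s+t)$.

The holes at $\theta<-B$ act as a further source. They couple through the tail $R(\theta)\simeq-p(1-p)\int_0^\infty ds\,s\,[1+O(s^2)]e^{-s\theta}$, which is due to the $|k|$ in $\hat R$. Write $\int_B^\infty\rho\,e^{-t(\theta-B)}d\theta=F(t)\psi(t)$ and $\mathcal L=B-c_0$. Then

$$\psi(t)=\sum_{s\ge1}\frac{u_s}{s+t}+\frac1N\int_0^\infty\!ds\,\frac{s\,e^{-2s\mathcal L}}{s+t}\Big[1+\frac{2s}N(\ln s+\gamma_E)+\dots\Big]\psi(s),\tag{15}$$

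with $u_s=\pi^{-1}\sin(\pi ps)F(s)e^{-sB}$. In these terms $m=2\Delta_a^{-1/2}\psi(0)$ and $e-e_0=4\pi v\sum_su_s\psi(s)$. The reflection formula for the Gamma function gives

$$u_1=\frac{\Delta_a^{1/2}e^{-\mathcal L}}{\Gamma(1/N)},\qquad u_2=2N(1-2p)\,\gamma_N\,\Delta_a^{-1/2}\,u_1^2.\tag{16}$$

Set $\hat g=1/(N\mathcal L)$. Two iterations of Eq. (15) with the source $u_1$ yield

$$\psi(0)=u_1\Big[1+\frac{\hat g}2+\Big(\frac58-\frac N4-\frac12\ln2\mathcal L\Big)\hat g^2\Big],\qquad \psi(1)=\frac{u_1}2\Big[1+\frac N2\hat g^2\Big].\tag{17}$$

Through first order in $\hat g$, the source $u_2$ adds $\frac12u_2(1+\hat g/2)$ to $\psi(0)$ and $\frac23u_1u_2$ to $\sum u_s\psi(s)$. Eliminating $u_1$, we find

$$\begin{aligned}e-e_0={}&\frac{\pi v}2\Delta_am^2\Big[1-\hat g+\big(N-\tfrac12+\ln2\mathcal L\big)\hat g^2+\dots\Big]\\&+\frac{\pi^2}3\gamma_N(1-2p)\Delta_am^3\Big[1-\tfrac32\hat g+\dots\Big],\end{aligned}\tag{18}$$

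where $\mathcal L=\ln[2/(\Gamma(1/N)m)]$ to this accuracy. The second line is unambiguous despite the logarithmic series in the first, because it is the leading part that is odd under $a\to N-a$.

In Eq. (9) this state has $j_\alpha=\bar j_\alpha=\pi m\omega_\alpha$, so the $W$ term contributes $\frac{\pi^2}3\gamma(1-2p)\Delta_am^3$. Comparing as $g\to0$, we obtain

$$\gamma=\gamma_N .$$

That every $a\ne N/2$ gives the same value is a check on Eq. (9).

We turn to the correlation lengths. When space and imaginary time are exchanged, they become inverse gaps on a ring of length $\ell=v/T$. A level $X$, measured from the vacuum in units of $2\pi v/\ell$, gives $\xi^{-1}=NTX$. In these units the marginal term is $-g_0\sum_n\zeta_nJ_n\cdot\bar J_n$, where $g_0$ is the bare coupling and $\zeta_n$ is a smooth cutoff on the wave number $2\pi n/\ell$.

We use $[J^A_n,J^B_{-n}]=n\delta^{AB}+if^{ABC}J_0^C$ and $f^{ABC}f^{ABD}=2N\delta^{CD}$. To second order, a primary multiplet with $J_0\cdot\bar J_0=\lambda$ is shifted by

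$$-g_0\lambda-g_0^2\sum_{n>0}\frac{\zeta_n^2}{2n}\big[(N^2-1)n^2-2N\lambda\big].\tag{19}$$

The terms in $\lambda$ combine into $-g\lambda$, where $g=g_0-Ng_0^2\sum\zeta_n^2/n$. This defines our running coupling.

In the remaining term, $\sum n\zeta_n^2$ equals an extensive part minus $\frac1{12}$. It multiplies the Casimir energy $-(N-1)/12$ by $1-\frac{N+1}2g^2$. The central charge has no correction of order $g^2$ [13], so this factor is a renormalization of the velocity. In units of the true velocity,

$$X=\Delta_a\Big(1+\frac{N+1}2g^2\Big)-g\lambda .\tag{20}$$

The spin selects the adjoint multiplet. The Casimir eigenvalues of the adjoint and of the $a$th fundamental representation are $2N$ and $(N+1)\Delta_a$, so $\lambda=\lambda_a$.

The length $\xi_0$ belongs to the state $J^B_{-1}|0\rangle$, which has no first-order shift. In this state $\sum_A\langle J^A_nJ^A_{-n}\rangle$ exceeds its vacuum value by $\delta_{n1}$. Therefore $X=1+\frac{N+1}2g^2-\frac12g^2$. This establishes Eq. (5).

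To fix the scale of $g$, we apply the same calculation to the state described by Eq. (18). On a ring of length $L$, its right and left charges both equal $M\omega$, with $M=mL/2\gg1$. A root $\alpha$ contributes $n^2-M^2(\alpha\cdot\omega)^2$ to the bracket in Eq. (19) when this is positive, and is blocked otherwise. There are $2N\Delta_a$ roots with $\alpha\cdot\omega=\pm1$. Blocking therefore adds

$$-g^2N\Delta_a\sum_{n\le M}\frac{M^2-n^2}{n}\simeq-g^2N\Delta_aM^2\big(\ln M+\gamma_E-\tfrac12\big).$$

The logarithm moves the scale of $g$ from $L$ to $L/M=2/m$, and we get

$$e-e_0=\frac{\pi v}2\Delta_am^2\Big[1-g+\big(N+\tfrac12-N\gamma_E\big)g^2\Big].\tag{21}$$

Equating this with the first line of Eq. (18) gives

$$\frac1g=N\mathcal L+\ln2\mathcal L+N\gamma_E-1,\qquad\text{that is,}\qquad \frac1g+\ln g=N\mathcal L+N\gamma_E+\ln\frac2{eN}.$$

Replacing the length $2/m$ by $v/T$ gives Eq. (4).

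The susceptibility provides a test of this scale. With a small traceless chemical potential $\mu=2\pi iT\nu$, the leading state on the thermal ring has $J_0=-\bar J_0=\nu$. A root now contributes $-\frac12g_0^2\sum_nn^2/(n+\alpha\cdot\nu)$, with the cutoff acting on $n+\alpha\cdot\nu$. The part quadratic in $\nu$ is $-\frac12g_0^2(\alpha\cdot\nu)^2(\frac32+\sum\zeta_n^2/n)$. Using $\sum_\alpha(\alpha\cdot\nu)^2=2N\nu^2$ and the velocity factor above, we find

$$\chi=\frac1{\pi v}\Big[1+g-\big(N-\tfrac12\big)g^2+O(g^3)\Big].\tag{22}$$

For $N=2$, put $g_L=2g-3g^2$. Equations (4) and (22) become $\chi=(1+g_L/2)/\pi^2$ and $1/g_L+\frac12\ln g_L=\ln(\sqrt{2\pi}\,e^{\gamma_E+1/4}/T)$. This is Lukyanov's result [10], whose exchange constant equals 2 in our units.

We now calculate the phase of the oscillations, first at $g=0$. Let $V$ and $\bar V$ be the right- and left-moving vertex operators that remove the charge $\omega$. Thus $j_\alpha(z)V(0)\sim-i\omega_\alpha V/z$ and $\partial V=i:\!\omega\cdot j\,V\!:$. Carrying a hole of sea $a$ from the right-moving to the left-moving end changes the momentum by $2\pi\int\sigma=2\pi(1-p)$, that is, by $-2\pi p$ modulo $2\pi$. The factor $e^{2\pi ipx}$ therefore accompanies $\mathcal O=V\bar V^\dagger$. The spin contains a sum of such terms over the permutations of $\omega$, and they all behave alike. The unperturbed correlator is $\langle\mathcal O(r)\mathcal O^\dagger(0)\rangle=(\kappa/\sinh y)^{2\Delta_a}$.

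The phase has two sources. The first is the change in the Boltzmann weight. The charge $\int W$ commutes with the unperturbed Hamiltonian, so at first order we simply insert $-(\gamma/6\pi T)\int W$.

In $\langle V(r)V^\dagger(0)\rangle$, each $j_\alpha(z)$ contracts to $-i\kappa\omega_\alpha[\coth\kappa(z-r)-\coth\kappa z]$, with $z$ just above the real axis. Self-contractions drop out because $\sum\omega_\alpha=0$. We thus need the integrals $I_n=\int[\coth(z-y)-\coth z]^ndz$. The identity $\coth z\coth(z-y)=1+\coth y\,[\coth(z-y)-\coth z]$ gives

$$I_1=-2y,\qquad I_2=4(y\coth y-1),\qquad I_3=4y-3I_2\coth y .$$

Since $\epsilon_a=2\gamma(1-2p)/v$, the right-moving correlator is multiplied by $1-\frac i{12}\epsilon_a\Delta_a\kappa I_3$. The left-moving factor follows by reversing both $r$ and the charge, and is the same. Together they give

$$\Phi^{(1)}=2\Delta_a\kappa\,\epsilon_a\Big[\frac23y+\frac y{\sinh^2y}-\coth y\Big].\tag{23}$$

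The second source is a correction of dimension $\Delta_a+1$ to the lattice spin operator. The global symmetries do not fix its coefficient, but the lattice boost does. Consider

$$K=\sum_jj\,P_{j,j+1},\qquad Q=\sum_{j\ge1}S_j .$$

The only bond that fails to commute with $Q$ has weight zero in $K$. Hence $[K,Q]=0$ exactly. In the integrable chain $K$ generates a shift of the rapidities [14], so it does not connect low-energy states with high-energy ones. The relation $[K,Q]=0$ therefore also holds in the effective theory.

There $K=\int x\mathcal H\,dx$, with $x$ measured from the bond $(0,1)$. No term $\int O\,dx$ can be added at this order, since no singlet $O$ of dimension two is odd under reflection and even under time reversal. The conformal part $K_0$ multiplies an operator of Lorentz spin $s$ at the origin by $ivs$. For the $W$ part $K_1$, the double pole of $W(z)V(0)$ and Eq. (10) give

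$$[K_1,V]=i\gamma\sum_\alpha\omega_\alpha^2:\!j_\alpha V\!:\;=\gamma(1-2p)\,\partial V .$$

By reflection and Hermitian conjugation, $[K_1,\bar V^\dagger]=-\gamma(1-2p)\partial\bar V^\dagger$. To first order, then,

$$[K,(1+i\eta\partial_x)\mathcal O]=\big[\gamma(1-2p)-v\eta\big]\big(\partial V\,\bar V^\dagger-V\partial\bar V^\dagger\big).\tag{24}$$

Every descendant at this order has spin $\pm1$, and $K_0$ is invertible on such operators. The correction is therefore unique: $Q$ contains $(1+i\eta\partial_x)\mathcal O$ with $\eta=\epsilon_a/2$.

Let $Q(x)$ be the sum of the spins to the right of $x$, so that $S_j=Q(j-\frac12)-Q(j+\frac12)$. Taking this difference shows that $S_j$ contains a multiple of

$$e^{2\pi ipj}\Big[1+\frac i2(\epsilon_a-\cot\pi p)\,\partial_x\Big]\mathcal O(j).$$

The same argument can be tested on free lattice fermions at filling $p$. There $\eta=\gamma/v=\frac12\cot\pi p$, and the derivative term cancels, as it must. In our case the two spins in $w(r)$ produce the phase

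$$\Phi^{(2)}=2\Delta_a\kappa\,(\cot\pi p-\epsilon_a)\coth y.\tag{25}$$

The sum of Eqs. (23) and (25) is Eq. (8). For $y\gg1$ it tends to $\phi_ar+\delta_a$, which gives Eq. (7) and the leading term of Eq. (6).

It remains to derive the term of order $g$ in Eq. (6). On the thermal ring, $i\phi_a$ is $-1/T$ times the expectation value of the dimension-three part of $\mathcal H$. At order $g$ the contributions are $\gamma'\langle D\cdot\bar J\rangle$ and $g\gamma\int d^2z\,\langle W(0)J^A(z)\rangle_c\langle\bar J^A\rangle$, together with their mirror images.

For a diagonal generator, Wick's theorem makes $\langle WJ^A\rangle_c$ equal to the zero mode $D^A_0$ times a state-independent function of $z$. SU(N) covariance extends this to all generators in a primary multiplet. Both contributions thus replace $W_0$ by $W_0-Cg\,D_0\cdot\bar J_0$, with one state-independent constant $C$. In multiplet $a$, Eq. (10) gives $D_0=(1-2p)J_0$. Hence $\phi_a$ is multiplied by $1-Cg\lambda_a/\Delta_a$.

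We find $C$ from the state with a chemical potential, where $W_0=\sum\nu_\alpha^3=-D_0\cdot\bar J_0$. The cubic term of the free energy is multiplied by $1+Cg$ at any ratio $\mu/T$, so it can be read off at $T=0$. For $\mu\propto\omega$, the Legendre transform of Eq. (18) is

$$f(\mu)-f(0)=-\frac{\sum\mu_\alpha^2}{2\pi v\,(1-g)}+\frac{\gamma_N\sum\mu_\alpha^3}{3\pi v^3}\,\frac{1-3g/2}{(1-g)^3}.\tag{26}$$

This gives $C=3/2$ and completes Eq. (6).

Two checks confirm the sign and size of these results. First, the potential $\mu_\alpha=2\pi iT(\omega_\alpha+p)$ leaves all Boltzmann weights unchanged. Continuing $-f/T$ to this value must lead to another eigenvalue of the same transfer matrix. The trace part of $\mu$ contributes $2\pi ip$, and Eq. (26) at $g=0$ contributes $-N\Delta_aT+\frac i3\epsilon_a\Delta_aN^2T^2$. This agrees with Eqs. (5) and (6).

Second, for $N\to\infty$ one expects each color to behave as a dilute Fermi gas with dispersion $k^2$ and $k_F=\pi/N$. The oscillating part of its density correlation is proportional to $e^{2ik_*r}/k_*^2$, where $k_*^2=k_F^2+i\pi T+\pi^2T^2/(12k_F^2)$. This gives $\phi=N^3T^2/3\pi$ and $\delta=-N^2T/\pi$, which are the limits of Eqs. (6) and (7) for $a=1$.

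For the spin-orbital chain, $N=4$, we have $T_0=0.5053$, and $\epsilon_1=0.834627$ is Gauss's constant. The parameters of Ref. [4] become

$$\begin{aligned}\xi_1^{-1}&\simeq T\big(3-g+\tfrac{15}2g^2\big),&\qquad \xi_0^{-1}&\simeq4T(1+2g^2),\\ \phi_1&\simeq3.3385\,T^2\big(1-\tfrac12g\big),&\qquad \delta_1&\simeq-2.008\,T.\end{aligned}\tag{27}$$

Equation (4) gives $g=0.054$ at $T=0.01$ and $g=0.085$ at $T=0.05$. At both temperatures $\xi_1^{-1}/T=2.97$, within the fitted $2.99\pm0.03$. The two logarithmic terms largely cancel in this range, which accounts for the nearly conformal value seen in the simulations. The ratio $\xi_0^{-1}/T$ is $4.02$ and $4.06$ respectively, less than two quoted errors above the fit. The shift $\phi_1$ has the observed sign, and its exponent agrees with $2.11\pm0.15$.

The phase also affects the ground state. At $T=0$, Eq. (8) reduces to $\Phi_a=2\Delta_a(\cot\pi p-\epsilon_a)/r$, so the dominant SU(4) oscillation is $r^{-3/2}\cos(\pi r/2+0.248/r)$, up to logarithms. At odd distances this term is of order $r^{-5/2}$ and is masked by the negative $r^{-2}$ terms. At finite temperature it has the longest correlation length and eventually dominates. Because $\phi_1>0$, it then makes $w(r)$ positive at distances $r=4n+3$, as reported in Ref. [4].

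The incommensuration is thus the leading effect of the missing charge-conjugation symmetry of the fundamental representation. It vanishes for $N=2$ and for the self-conjugate mode $a=N/2$, and it grows like $N^3T^2$ at large $N$. The cubic invariant of SU(N) plays the role that a magnetic field plays in the XXZ chain, where the wave vector also depends on temperature [15]. The leading relation $\phi_a=8\pi^2\gamma(1-2p)\Delta_aT^2/3v^3$ does not use integrability. It applies throughout the SU(N) symmetric gapless phase, with $\gamma$ taken from the equation of state. The formula for $\delta_a$ does rely on the boost symmetry. The high-temperature point at which the wave vector locks to $\pi$ [7] lies outside the range of the present expansion.

---

[1] A. V. Gorshkov *et al.*, Nature Phys. **6**, 289 (2010).

[2] B. Sutherland, Phys. Rev. B **12**, 3795 (1975).

[3] I. Affleck, Nucl. Phys. B **265**, 409 (1986); **305**, 582 (1988).

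[4] B. Frischmuth, F. Mila, and M. Troyer, Phys. Rev. Lett. **82**, 835 (1999).

[5] C. Itoi and M.-H. Kato, Phys. Rev. B **55**, 8295 (1997).

[6] K. Majumdar and M. Mukherjee, J. Phys. A **35**, L543 (2002).

[7] J. Sirker, Phys. Rev. B **69**, 104428 (2004).

[8] A. Fujii and A. Klümper, Nucl. Phys. B **546**, 751 (1999); J. Damerau and A. Klümper, J. Stat. Mech. (2006) P12014.

[9] L. Messio and F. Mila, Phys. Rev. Lett. **109**, 205306 (2012).

[10] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).

[11] R. G. Pereira *et al.*, J. Stat. Mech. (2007) P08022.

[12] P. Forgács, S. Naik, and F. Niedermayer, Phys. Lett. B **283**, 282 (1992).

[13] J. L. Cardy, J. Phys. A **19**, L1093 (1986); I. Affleck, D. Gepner, H. J. Schulz, and T. Ziman, J. Phys. A **22**, 511 (1989).

[14] M. G. Tetel'man, Sov. Phys. JETP **55**, 306 (1982); H. B. Thacker, Physica D **18**, 348 (1986).

[15] A. Klümper, J. R. Reyes Martínez, C. Scheeren, and M. Shiroishi, J. Stat. Phys. **102**, 937 (2001).
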